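\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\U}{U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Crossed product hosts for singular actions via $C^*$-seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}
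\maketitle

\begin{abstract}
\noindent
We consider an action, not assumed continuous, of a topological group on a
$C^*$-algebra $\cA$, together with a host algebra $\cL$ for the group.
Grundling and Neeb proved that a full crossed product host exists precisely when
all covariant $\cL$-representations are cross representations, that it suffices to test
the universal one, and that a crossed product host is determined by the
representations it carries. We give short proofs of these theorems in their original generality.
Every crossed product host is a completion of one fixed ideal in the algebraic free
product of $\cA$ and $\cL$, and both existence and uniqueness follow by comparing
$C^*$-seminorms on this ideal. The strict density theorem on which the original proofs
rest is not needed, and the strict topology does not enter the argument.
\end{abstract}

\section{Introduction}

Since the work of Doplicher, Kastler and Robinson~\cite{DKR66}, the covariant
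representations of an action $\alpha\colon G\to\Aut(\cA)$ have been studied through a single
$C^*$-algebra, the crossed product. Its construction by convolution needs a Haar measure
and norm continuous orbit maps, and many actions in quantum physics lack one or both.
For such singular actions Grundling and Neeb~\cite{GN14} replaced $C^*(G)$ by a host
algebra $\cL$ (cf.~\cite{Gr05}), and adapted Raeburn's axioms for the crossed
product~\cite{Rae88} to define a \emph{crossed product host}. It is called full if it
carries all covariant representations whose unitary part comes from~$\cL$.

The central result of their theory is the Existence Theorem \cite[Thm.~5.6]{GN14}.
It states that a full crossed product host exists if and only if the universal covariant
$\cL$-representation is a cross representation, and that this happens if and only if all covariant
$\cL$-representations are cross representations. It is accompanied by a Uniqueness Theorem
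\cite[Thm.~4.8]{GN14}. The later papers \cite{GN20,Na25} take these results from \cite{GN14},
and we know of no other proof of them.

The original argument starts from a Stone--Weierstrass type theorem of Woronowicz
\cite[Prop.~2.2]{Wo95}, by which $G$ spans a strictly dense subspace of $M(\cL)$.
Strict approximation then allows one to move elements of $\cL$ past elements of $\cA$,
so that the ordered products $AL$ span a dense subspace of any crossed product host.
This gives the necessity of the cross condition. For sufficiency, a covariant
$\cL$-representation is decomposed into cyclic ones, again with the help of strict density, and
embedded into a multiple of the universal one.

Our approach is to leave products unordered. Let $\cJ$ be the span of all formal words
which contain letters from both $\cA$ and $\cL$. Each covariant $\cL$-representation
$(\pi,U)$ defines a $C^*$-seminorm $p_{\pi,U}$ on $\cJ$, and each crossed product host $\cC$
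is the completion of $\cJ$ in a $C^*$-seminorm $p_\cC$. In these terms:
\begin{itemize}
\item $\cC$ is full if and only if $p_\cC$ dominates all $p_{\pi,U}$;
\item the universal covariant $\cL$-representation gives the largest of the $p_{\pi,U}$;
\item $(\pi,U)$ is a cross representation if and only if $p_{\pi,U}(E_jAL-AL)\to0$
for all $A\in\cA$, $L\in\cL$, where $(E_j)$ is an approximate identity of $\cL$.
\end{itemize}
The last condition holds for $p_\cC$ by the axioms, and it passes from a seminorm to
any smaller one. The Existence Theorem follows at once.

The concepts and the two theorems are due to Grundling and Neeb, as are the algebra
$C^*(\pi(\cA)U_\cL(\cL))$ and the criterion with approximate identities.
Building $C^*$-algebras from seminorms on a free algebra is the standard
method of generators and relations (cf.~\cite[II.8.3]{Bla06}). Our contribution is
the shorter derivation which this method permits here. It uses no result of \cite{GN14}.

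The paper is arranged as follows. Section~\ref{sec:basic} lists the textbook facts we use and
introduces~$\cJ$. In Section~\ref{sec:host} we find the largest seminorm.
Uniqueness is proved in Section~\ref{sec:unique}, and existence in Section~\ref{sec:exist},
which needs from Section~\ref{sec:unique} only the definition and Lemma~\ref{lem:factor}.
Section~\ref{sec:disc} compares the proofs with the original ones.

\tableofcontents

\section{Basic concepts and notation}\label{sec:basic}

Morphisms are $*$-homomorphisms, $M(\cB)$ is the multiplier algebra of a $C^*$-algebra $\cB$,
and $\br{S}$ is the closed linear span of $S$. Approximate identities are bounded.
The zero algebra and the zero Hilbert space are allowed.
A morphism $\varphi\colon\cB\to M(\cC)$ is \emph{non-degenerate} if $\br{\varphi(\cB)\cC}=\cC$, and a
representation $\varphi\colon\cB\to\cB(\cH)$ is non-degenerate if $\br{\varphi(\cB)\cH}=\cH$.
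The latter form the set $\Rep(\cB,\cH)$. We need three standard facts.
\begin{description}
\item[\rm(M1)] A non-degenerate morphism or representation $\varphi$ of $\cB$ extends to a unital
morphism $\tilde\varphi$ on $M(\cB)$. The element $\tilde\varphi(M)$ is determined by
$\tilde\varphi(M)\varphi(B)=\varphi(MB)$ for $B\in\cB$ (\cite[Ch.~2]{La95}).
\item[\rm(M2)] If a $C^*$-algebra $\cC\subseteq\cB(\cH)$ acts non-degenerately, then $M(\cC)$ is canonically
identified with $\{T\in\cB(\cH)\mid T\cC\cup\cC T\subseteq\cC\}$ (\cite[II.7.3.5]{Bla06}).
\item[\rm(M3)] If $V$ is a left Banach $\cB$-module and $(E_j)$ is an approximate identity of $\cB$, then
\[ \{v\in V\mid E_jv\to v\}=\br{\cB V}=\{Bv\mid B\in\cB,\ v\in V\}. \]
\end{description}
The first equality in (M3) holds because the left side is a closed subspace lying between
$\cB V$ and its closure. The second is the Cohen--Hewitt factorization theorem
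(\cite[II.5.3.7]{Bla06}). Its only role below is to let us write
Proposition~\ref{prop:cross}(ii) without a closure, as in \cite{GN14}.

\begin{defn}
For $C^*$-algebras $\cA$ and $\cL$, let $\cF$ be their algebraic free product as $*$-algebras,
with no identification of units. It is spanned by the non-empty words with letters from $\cA$ and $\cL$.
Words are linear in each letter, and adjacent letters from the same algebra may be multiplied there.
Two morphisms $\varphi\colon\cA\to\cD$ and $\psi\colon\cL\to\cD$ into a $C^*$-algebra $\cD$ define, by substitution,
a morphism $\varphi*\psi\colon\cF\to\cD$. We write $\cJ$ for the span of the words
containing at least one letter from each algebra. It is a $*$-ideal of $\cF$.
\end{defn}

\begin{lem}\label{lem:words}
The products $AL$ with $A\in\cA$, $L\in\cL$ generate $\cJ$ as a $*$-algebra. Hence, for
$\varphi$ and $\psi$ as above,
\[ C^*\big(\varphi(\cA)\psi(\cL)\big)=\overline{(\varphi*\psi)(\cJ)}, \]
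and this algebra is stable under left and right multiplication by $\varphi(\cA)$ and $\psi(\cL)$.
\end{lem}

\begin{proof}
The ideal $\cJ$ is spanned by words $X_1\cdots X_n$, $n\geq2$, whose letters alternate between $\cA$ and~$\cL$.
A $C^*$-algebra is spanned by its positive elements, so we may assume that $X_k=Y_k^2$ for $1<k<n$.
With $Y_1:=X_1$ and $Y_n:=X_n$ we get
\[ X_1\cdots X_n=(Y_1Y_2)(Y_2Y_3)\cdots(Y_{n-1}Y_n), \]
and each factor has the form $AL$ or $(AL)^*$. The last claim holds because $\cJ$ is an ideal.
\end{proof}

\section{Host algebras -- the largest seminorm}\label{sec:host}

From now on $G$ is a topological group and $\alpha\colon G\to\Aut(\cA)$ is a homomorphism.
We assume neither continuity of $\alpha$ nor local compactness of $G$, and the algebras need not be unital or separable.
We also fix a host algebra $(\cL,\eta)$ in the following sense.

\begin{defn}
(i) A \emph{host algebra} for $G$ consists of a $C^*$-algebra $\cL$ and a homomorphism
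$\eta\colon G\to\U(M(\cL))$ into the unitary group of $M(\cL)$ such that, for every Hilbert space $\cH$:
\begin{description}
\item[\rm(H1)] $\tilde\lambda\circ\eta$ is strong operator continuous for all $\lambda\in\Rep(\cL,\cH)$;
\item[\rm(H2)] the map $\lambda\mapsto\tilde\lambda\circ\eta$ is injective on $\Rep(\cL,\cH)$.
\end{description}
We call $U=\tilde\lambda\circ\eta$ an \emph{$\cL$-representation} of $G$ and put $U_\cL:=\lambda$.
By (M1) and (H2), $U_\cL$ is the only non-degenerate representation of $\cL$ on $\cH$ with
\begin{equation}\label{eq:host}
U(g)U_\cL(L)=U_\cL(\eta(g)L)\qquad\text{for}\quad g\in G,\ L\in\cL.
\end{equation}
In particular, $U\mapsto U_\cL$ respects direct sums and unitary equivalence.

(ii) A \emph{covariant $\cL$-representation} on $\cH$ is a pair $(\pi,U)$, where $\pi\in\Rep(\cA,\cH)$,
$U$ is an $\cL$-representation of $G$, and $U(g)\pi(A)U(g)^*=\pi(\alpha_g(A))$ for all $g\in G$, $A\in\cA$.
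These pairs form the set $\Rep_\cL(\alpha,\cH)$. For such a pair we put
\[ \sigma_{\pi,U}:=\pi*U_\cL\colon\cF\to\cB(\cH),\qquad
p_{\pi,U}(X):=\|\sigma_{\pi,U}(X)\|\quad\text{for}\quad X\in\cJ. \]
Since $\br{\pi(\cA)U_\cL(\cL)\cH}=\cH$, the algebra $\sigma_{\pi,U}(\cJ)$ acts non-degenerately.
\end{defn}

The next lemma is known (cf.~\cite{Gr05}), and in \cite[Rem.~3.3]{GN14} it is a consequence of strict density.
We get it directly from (H2) by conjugating with a unitary in the commutant. This is a familiar device
for subalgebras which separate representations (for that subject see \cite{Wo95,HN95}).

\begin{lem}\label{lem:inv}
Let $U$ be an $\cL$-representation of $G$ on $\cH$, and let $\cK\subseteq\cH$ be a closed $U(G)$-invariant subspace.
Then $\cK$ is $U_\cL(\cL)$-invariant, and $U|_\cK$ is an $\cL$-representation with $(U|_\cK)_\cL=U_\cL|_\cK$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto $\cK$. The selfadjoint unitary $S:=2P-\1$ commutes with $U(G)$, so
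$L\mapsto SU_\cL(L)S$ is another non-degenerate representation satisfying \eqref{eq:host}.
It therefore equals $U_\cL$, which means that $P$ commutes with $U_\cL(\cL)$.
Now restrict \eqref{eq:host} to $\cK$.
\end{proof}

\begin{defn}
Let $G_d$ be $G$ with the discrete topology. The \emph{universal covariant $\cL$-representation}
$(\pi_u,U_u)$ is the direct sum of the GNS pairs $(\pi_\omega,U_\omega)$, taken over all states $\omega$ of
$\cA\rtimes_\alpha G_d$ for which this pair is a covariant $\cL$-representation.
We abbreviate $\sigma_u:=\sigma_{\pi_u,U_u}$ and $p_u:=p_{\pi_u,U_u}$.
\end{defn}

Only two features of this definition matter. First, $(\pi_u,U_u)$ is a covariant $\cL$-representation.
Second, by uniqueness of GNS representations, every covariant $\cL$-representation which is \emph{cyclic},
in the sense that $\cH=\br{\pi(\cA)U(G)v}$ for a unit vector $v$, is equivalent to one of its summands.

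\begin{prop}\label{prop:max}
Every covariant $\cL$-representation $(\pi,U)$ satisfies $p_{\pi,U}\leq p_u$.
\end{prop}

\begin{proof}
For a unit vector $v$, the space $\cK:=\br{\pi(\cA)U(G)v}$ contains $v$ by non-degeneracy of $\pi$, and it is invariant under
$\pi(\cA)$ and, by covariance, under $U(G)$. By Lemma~\ref{lem:inv}, $(\pi,U)$ restricts to a cyclic covariant
$\cL$-representation on $\cK$, whose associated representation of $\cF$ is $\sigma_{\pi,U}|_\cK$.
The latter is thus equivalent to a summand of $\sigma_u$, so that
$\|\sigma_{\pi,U}(X)v\|\leq p_u(X)$ for $X\in\cJ$. Take the supremum over $v$.
\end{proof}

\section{Crossed product hosts -- uniqueness}\label{sec:unique}

We recall the axioms of \cite[Def.~4.1]{GN14} and translate them into the language of seminorms.

\begin{defn}\label{def:cph}
A \emph{crossed product host} for $(\alpha,\cL)$ is a triple $(\cC,\eta_\cA,\eta_\cL)$, with $\cC$ a $C^*$-algebra, such that:
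\begin{description}
\item[\rm(CP1)] $\eta_\cA\colon\cA\to M(\cC)$ and $\eta_\cL\colon\cL\to M(\cC)$ are morphisms;
\item[\rm(CP2)] $\br{\eta_\cL(\cL)\cC}=\cC$;
\item[\rm(CP3)] $\eta_G:=\tilde\eta_\cL\circ\eta$ satisfies
$\eta_G(g)\eta_\cA(A)\eta_G(g)^*=\eta_\cA(\alpha_g(A))$ for $g\in G$, $A\in\cA$;
\item[\rm(CP4)] $\cC=C^*\big(\eta_\cA(\cA)\eta_\cL(\cL)\big)$ inside $M(\cC)$.
\end{description}
It is \emph{full} if, moreover:
\begin{description}
\item[\rm(CP5)] for every $\cH$ and every $(\pi,U)\in\Rep_\cL(\alpha,\cH)$, exactly one representation $\rho$ of $\cC$ on $\cH$ satisfies
$\rho(\eta_\cA(A)\eta_\cL(L))=\pi(A)U_\cL(L)$ for all $A\in\cA$, $L\in\cL$.
\end{description}
We put $\sigma_\cC:=\eta_\cA*\eta_\cL\colon\cF\to M(\cC)$ and $p_\cC(X):=\|\sigma_\cC(X)\|$ for $X\in\cJ$.
\end{defn}

By Lemma~\ref{lem:words}, (CP4) says that $\cC=\overline{\sigma_\cC(\cJ)}$. Thus $\cC$ is the Hausdorff
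completion of $(\cJ,p_\cC)$.

\begin{lem}\label{lem:factor}
Let $(\cC,\eta_\cA,\eta_\cL)$ be a crossed product host.
\begin{description}
\item[\rm(i)] Let $\tau\colon\cF\to\cD$ be a morphism into a $C^*$-algebra. A morphism $\rho\colon\cC\to\cD$ with
$\rho\circ\sigma_\cC=\tau$ on $\cJ$ exists if and only if $\|\tau(X)\|\leq p_\cC(X)$ for all $X\in\cJ$, and it is then unique.
If $\rho$ is a non-degenerate representation, or a non-degenerate morphism into a multiplier algebra, then
$\tilde\rho\circ\sigma_\cC=\tau$ on all of $\cF$.
\item[\rm(ii)] $\cC$ is full if and only if $p_{\pi,U}\leq p_\cC$ for all covariant $\cL$-representations $(\pi,U)$.
\end{description}
\end{lem}

\begin{proof}
(i) The inequality is necessary because morphisms are contractive. If it holds, then
$\sigma_\cC(X)\mapsto\tau(X)$ is a well defined contractive morphism on the dense subalgebra $\sigma_\cC(\cJ)$,
and it extends uniquely to $\cC$. For $Y\in\cF$, the identity $\rho(\sigma_\cC(Y)C)=\tau(Y)\rho(C)$ holds
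for $C\in\sigma_\cC(\cJ)$ because $\cJ$ is an ideal, hence for all $C\in\cC$. The last claim now follows from (M1).

(ii) By Lemma~\ref{lem:words}, the equation in (CP5) says that $\rho\circ\sigma_\cC=\sigma_{\pi,U}$ on $\cJ$. Apply (i).
\end{proof}

The next theorem contains \cite[Thm.~4.5]{GN14}, and it identifies the representations carried by
a crossed product host, full or not.

\begin{thm}\label{thm:reps}
For a crossed product host $(\cC,\eta_\cA,\eta_\cL)$ and a Hilbert space $\cH$, the map
$\eta^*_\times(\rho):=(\tilde\rho\circ\eta_\cA,\,\tilde\rho\circ\eta_G)$ is a bijection from $\Rep(\cC,\cH)$ onto
\[ \Rep(\alpha,\cH)_{\eta_\times}:=\{(\pi,U)\in\Rep_\cL(\alpha,\cH)\mid p_{\pi,U}\leq p_\cC\}. \]
If $\cC$ is full, this set is $\Rep_\cL(\alpha,\cH)$.
\end{thm}

\begin{proof}
Let $(\pi,U)=\eta^*_\times(\rho)$. The representation $\tilde\rho\circ\eta_\cL$ is non-degenerate by (CP2) and
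satisfies \eqref{eq:host}. Hence $U$ is an $\cL$-representation with $U_\cL=\tilde\rho\circ\eta_\cL$, and
\begin{equation}\label{eq:rho}
\tilde\rho\circ\sigma_\cC=\pi*U_\cL.
\end{equation}
The covariance relation follows from (CP3). It makes $\cK:=\br{\pi(\cA)\cH}$ invariant under $U(G)$, hence under
$U_\cL(\cL)$ by Lemma~\ref{lem:inv}. So every word containing a letter from $\cA$ maps $\cH$ into $\cK$.
Therefore $\cH=\br{\rho(\cC)\cH}\subseteq\cK$, i.e.\ $\pi$ is non-degenerate, and $(\pi,U)\in\Rep_\cL(\alpha,\cH)$.
By \eqref{eq:rho} and Lemma~\ref{lem:factor}(i), $p_{\pi,U}\leq p_\cC$ and $(\pi,U)$ determines $\rho$.

Conversely, if $p_{\pi,U}\leq p_\cC$, apply Lemma~\ref{lem:factor}(i) to $\tau=\sigma_{\pi,U}$.
The resulting $\rho$ is non-degenerate because $\sigma_{\pi,U}(\cJ)$ is. Hence it satisfies \eqref{eq:rho},
which gives $\eta^*_\times(\rho)=(\pi,U)$. The last claim is Lemma~\ref{lem:factor}(ii).
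\end{proof}

\begin{thm}[Uniqueness Theorem]\label{thm:unique}
Let $(\cC,\eta_\cA,\eta_\cL)$ and $(\cC^\sharp,\eta_\cA^\sharp,\eta_\cL^\sharp)$ be crossed product hosts for $(\alpha,\cL)$ with
\[ \Rep(\alpha,\cH)_{\eta^\sharp_\times}\subseteq\Rep(\alpha,\cH)_{\eta_\times}\qquad\text{for all }\cH. \]
Then exactly one surjective morphism $\Phi\colon\cC\to\cC^\sharp$ satisfies
$\tilde\Phi\circ\eta_\cA=\eta_\cA^\sharp$ and $\tilde\Phi\circ\eta_\cL=\eta_\cL^\sharp$.
If the two sets are equal for all $\cH$, in particular if both hosts are full, then $\Phi$ is an isomorphism.
\end{thm}

\begin{proof}
By \eqref{eq:rho}, a faithful non-degenerate representation of $\cC^\sharp$ yields a pair with $p_{\pi,U}=p_{\cC^\sharp}$.
The hypothesis therefore gives $p_{\cC^\sharp}\leq p_\cC$. Lemma~\ref{lem:factor}(i), applied to $\tau=\sigma_{\cC^\sharp}$,
provides $\Phi$ with range $\overline{\sigma_{\cC^\sharp}(\cJ)}=\cC^\sharp$, as well as the two identities and the uniqueness.
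If the sets are equal, then $p_{\cC^\sharp}=p_\cC$ by symmetry, and $\Phi$ is isometric.
\end{proof}

This proves \cite[Thm.~4.8]{GN14} and \cite[Thm.~5.8]{GN14} together.

\section{Crossed product hosts -- existence}\label{sec:exist}

Cross representations are defined in \cite[Thm.~5.1(b), Def.~5.2]{GN14} by four equivalent conditions.
We include a proof of their equivalence, so that the Existence Theorem is obtained for each of them.

Let $(\pi,U)\in\Rep_\cL(\alpha,\cH)$ and $\cC_{\pi,U}:=C^*\big(\pi(\cA)U_\cL(\cL)\big)\subseteq\cB(\cH)$.
This algebra acts non-degenerately, so by Lemma~\ref{lem:words} and (M2), both $\pi$ and $U_\cL$ take their values in $M(\cC_{\pi,U})$.

\begin{prop}\label{prop:cross}
For $(\pi,U)\in\Rep_\cL(\alpha,\cH)$ the following are equivalent:
\begin{description}
\item[\rm(i)] $(\cC_{\pi,U},\pi,U_\cL)$ is a crossed product host.
\item[\rm(ii)] $\pi(\cA)U_\cL(\cL)\subseteq U_\cL(\cL)\cB(\cH)$.
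\item[\rm(iii)] Every approximate identity $(E_j)$ of $\cL$ satisfies
\begin{equation}\label{eq:cross}
p_{\pi,U}(E_jAL-AL)\to0\qquad\text{for all}\quad A\in\cA,\ L\in\cL.
\end{equation}
\item[\rm(iv)] Some approximate identity $(E_j)$ of $\cL$ satisfies \eqref{eq:cross}.
\end{description}
\end{prop}

\begin{proof}
The triple in (i) satisfies (CP1) and (CP4) by construction. If it satisfies (CP2), then
$\eta_G(g)U_\cL(L)=U_\cL(\eta(g)L)=U(g)U_\cL(L)$, so $\eta_G=U$, and (CP3) is the covariance of $(\pi,U)$.
Hence (i) is equivalent to (CP2).

For any approximate identity $(E_j)$ of $\cL$, (M3) gives
\[ \cR:=\{T\in\cB(\cH)\mid\|U_\cL(E_j)T-T\|\to0\}=U_\cL(\cL)\cB(\cH). \]
So each of (ii)--(iv) says that $\pi(\cA)U_\cL(\cL)\subseteq\cR$. By (M3) again, (CP2) says that
$\cC_{\pi,U}\subseteq\cR$. These two inclusions are equivalent, because $\cR$ is a closed subalgebra which always
contains $U_\cL(\cL)\pi(\cA)=\big(\pi(\cA)U_\cL(\cL)\big)^*$.
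\end{proof}

\begin{defn}
A covariant $\cL$-representation with these properties is a \emph{cross representation} for $(\alpha,\cL)$.
The cross representations on $\cH$ form the set $\Rep^\times_\cL(\alpha,\cH)$.
\end{defn}

\begin{thm}[Existence Theorem]\label{thm:exist}
For every topological group $G$, host algebra $(\cL,\eta)$ for $G$, and homomorphism
$\alpha\colon G\to\Aut(\cA)$, the following are equivalent:
\begin{description}
\item[\rm(i)] $(\alpha,\cL)$ has a full crossed product host.
\item[\rm(ii)] $(\pi_u,U_u)$ is a cross representation.
\item[\rm(iii)] $\Rep_\cL(\alpha,\cH)=\Rep^\times_\cL(\alpha,\cH)$ for every Hilbert space $\cH$.
\end{description}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iii): Let $(\cC,\eta_\cA,\eta_\cL)$ be full, $A\in\cA$ and $L\in\cL$.
Then $C:=\eta_\cA(A)\eta_\cL(L)$ lies in $\cC$. For any covariant $\cL$-representation $(\pi,U)$,
Lemma~\ref{lem:factor}(ii), (CP2) and (M3) give
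\[ p_{\pi,U}(E_jAL-AL)\leq p_\cC(E_jAL-AL)=\|\eta_\cL(E_j)C-C\|\to0. \]

(iii) $\Rightarrow$ (ii): The pair $(\pi_u,U_u)$ is a covariant $\cL$-representation.

(ii) $\Rightarrow$ (i): By Proposition~\ref{prop:cross}, $\cC_{\pi_u,U_u}$ is a crossed product host. Its seminorm
is $p_u$, so it is full by Proposition~\ref{prop:max} and Lemma~\ref{lem:factor}(ii).
\end{proof}

\begin{rem}
The identity $\cC=\br{\eta_\cA(\cA)\eta_\cL(\cL)}$ of \cite[Prop.~4.6(i)]{GN14} was not used above, but it can
also be obtained without strict density. Let $f$ be a bounded functional on a crossed product host $\cC$ which vanishes on
$\eta_\cA(\cA)\eta_\cL(\cL)$. As $f$ is a linear combination of states, $f=\langle\rho(\cdot)v,w\rangle$
for some $\rho\in\Rep(\cC,\cH)$ and $v,w\in\cH$. Put $(\pi,U):=\eta^*_\times(\rho)$. Then $w$ is orthogonal to
$\cK:=\br{\pi(\cA)U_\cL(\cL)v}$. This space contains $v$, and it is invariant under $\pi(\cA)$ and $U(G)$,
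hence under $U_\cL(\cL)$ by Lemma~\ref{lem:inv}. Thus $\rho(\cC)v\subseteq\cK$ and $f=0$.
The Hahn--Banach Theorem gives the identity.
\end{rem}

\section{Discussion}\label{sec:disc}

The complete proof of the Existence Theorem consists of Lemmas~\ref{lem:words}, \ref{lem:inv}
and~\ref{lem:factor}, Propositions~\ref{prop:max} and~\ref{prop:cross}, and the three implications above.
Lemma~\ref{lem:words} and Proposition~\ref{prop:cross} are condensed forms of computations in the proof of
\cite[Thm.~5.1(b)]{GN14}. Three other parts of the original argument are no longer needed.
\begin{itemize}
\item \emph{Strict density} (\cite[Prop.~3.2(ii)]{GN14}, resting on \cite[Prop.~2.2]{Wo95}).
The only consequence we require concerns invariant subspaces, and one reflection proves it (Lemma~\ref{lem:inv}).
\item \emph{The reordering of products} (\cite[Prop.~4.6]{GN14}), which enters the proofs of
\cite[Thms.~4.5, 5.1 and~5.6]{GN14}. We work with words of arbitrary length, and read the cross condition
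directly from (CP2). The non-degeneracy of $\pi$ in Theorem~\ref{thm:reps} again comes from Lemma~\ref{lem:inv}.
\item \emph{The embedding into multiples of the universal representation}, together with the decomposition into cyclic
summands and the permanence properties of \cite[Prop.~5.3]{GN14}.
An operator norm can be estimated one vector at a time, and the resulting inequality $p_{\pi,U}\leq p_u$
takes the place of all three.
\end{itemize}

The argument does not make the cross condition easier to verify for a given action. That remains an analytic
problem about the limit \eqref{eq:cross}, for which we refer to the criteria and examples in \cite{GN14,GN20}.

\end{document}
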